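\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Dp}{\mathcal D^\perp}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\hM}{\widehat M}

\begin{document}
\title{Asphericity and leaf spaces of compact ECS manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ECS manifold has parallel Weyl tensor and is neither conformally flat nor locally symmetric. It carries a null parallel distribution $\D$ of rank one or two, and $\Dp$ has flat leaves. We study compact ECS $n$-manifolds in which these leaves are complete. We prove that such a manifold is covered by $\R^n$ if $n\not\equiv1\pmod4$. The same holds in every dimension if the compact leaves have virtually solvable fundamental groups, as Auslander's conjecture predicts. In rank two, a single compact leaf with finite holonomy and virtually solvable fundamental group forces a finite covering to be a bundle over the $2$-torus, with the leaves as fibres. The main step shows that a determinant attached to certain simply transitive unipotent groups always has a linear factor.
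\end{abstract}
\maketitle

\section*{Introduction}

A pseudo-Riemannian manifold $(M,g)$ of dimension $n\ge4$ is \emph{essentially conformally symmetric}, or ECS, if its Weyl tensor $W$ is parallel and nonzero while its curvature tensor is not parallel. Roter \cite{Ro} found such metrics for all $n\ge4$. Each of them determines the \emph{Olszak distribution} $\D$, which is null and parallel \cite{Ol}. The rank of $\D$, equal to $1$ or $2$, is called the rank of $(M,g)$. The leaves of $\Dp$ are totally geodesic and inherit flat connections.

The local theory is complete in both ranks \cite{DR07,DR09}. Compact examples were constructed in \cite{DR10,DTn,DTh}; see \cite{DTc} for their ranks. Derdzinski and Terek \cite{DT} showed that a compact rank-one ECS manifold which is not locally homogeneous is, up to a double covering, fibred over the circle by the leaves of $\Dp$. They later obtained a similar theorem for a class of Ricci-recurrent metrics of rank two \cite{DTr}. They also identified the universal coverings in the generic rank-one case \cite{DTm}. All these results rest on a parallel foliation of codimension one.

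A general rank-two metric has no such foliation, and the local theory allows much more topology. By \cite{DR07}, every closed surface is the leaf space of $\Dp$ in some noncompact ECS manifold. One may therefore ask whether the sphere, or a surface of higher genus, can occur for a \emph{compact} one. Our results concern this question, under the assumption that
\begin{equation}\label{C}
\text{the leaves of $\Dp$ are geodesically complete.}\tag{C}
\end{equation}
Condition \eqref{C} follows from completeness of $g$. It holds for all the compact examples just cited, including the incomplete ones.

\begin{mainthm}\label{A}
Let a compact ECS manifold $(M,g)$ of dimension $n$, and of either rank, satisfy \eqref{C}. Its universal covering space is diffeomorphic to $\R^n$ in each of the following cases:
\begin{enumerate}
\item[(i)] $n\not\equiv1\pmod 4$;
\item[(ii)] every compact leaf of $\Dp$ has a virtually solvable fundamental group.
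\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{B}
Let a compact rank-two ECS manifold $(M,g)$ satisfy \eqref{C}. Suppose that some compact leaf of $\Dp$ has finite leaf holonomy and a virtually solvable fundamental group. Then a finite covering of $M$ is a bundle over the $2$-torus whose fibres are the leaves of $\Dp$. In particular, this covering fibres over the circle, and $\pi_1M$ is virtually polycyclic.
\end{mainthm}

Neither theorem assumes analyticity or restricts the signature. Auslander's conjecture \cite{Au} asserts that compact complete flat affine manifolds have virtually solvable fundamental groups, and so it would make both solvability hypotheses redundant. In rank two, its known cases already do so when $n\le8$ or the index of $g$ is at most $3$; see Section~\ref{fc}.

These results fall short of a full description of compact ECS manifolds. We do not treat incomplete leaves. We also cannot remove solvability from Theorem~\ref{B}, or from Theorem~\ref{A} when $n\equiv1\pmod4$, although a counterexample to either strengthened statement would disprove Auslander's conjecture.

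Both theorems are proved in Section~\ref{pf}.

\section{Outline of the main argument}

Only rank two requires work. On the universal covering $\hM$ we construct an isometric action of a fixed linear group $G$ whose orbits are the leaves of $\Dp$ (Section~\ref{an}). Using null geodesics, we show that $\hM$ is a bundle with fibre $\R^{n-2}$ over a plane or a sphere $\Sigma$ (Section~\ref{ls}). There is a natural immersion $x$ of $\Sigma$ into a three-dimensional vector space $E$. The leaf lying over $x$ is equivariantly diffeomorphic to a paraboloid $X_x$, described in Section~\ref{lm}.

The solvability hypotheses produce one unipotent group $U\subseteq G$ which acts simply transitively on all these paraboloids at once. The points $x\in E$ at which $U$ fails to be transitive are the zeros of a homogeneous polynomial $P$. Theorem~\ref{pencil} states that $P$ has a complex linear factor. To prove it we build, from nilpotency of $U$, a rational map on the projective plane which is constant along a family of lines. These lines must form a pencil, and the poles of the map supply the factor.

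A complex linear form on $E$ has nontrivial real zeros, which excludes the sphere. For a closed base surface covered by the plane, the factor yields an affine structure or a nowhere-zero $1$-form, and so the Euler characteristic vanishes. Case (i) of Theorem~\ref{A} comes from a separate argument with Stiefel--Whitney classes.

\section{Preliminaries}

Manifolds are smooth, connected and without boundary. We use four standard facts.

\begin{remark}\label{unip}
A connected unipotent linear group has connected isotropy groups. Its orbits are closed and diffeomorphic to Euclidean spaces.
\end{remark}

\begin{remark}\label{poly}
A discrete virtually solvable linear group is virtually polycyclic, and its Hirsch length bounds the dimension of the unipotent radical of its Zariski closure from above \cite[Chapters III--IV]{Ra}. If the group acts freely, properly discontinuously and cocompactly on $\R^k$, its Hirsch length is $k$.
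\end{remark}

\begin{remark}\label{dim}
A manifold homotopy equivalent to a compact $k$-manifold is compact if and only if its dimension is $k$. This follows by considering homology mod $2$.
\end{remark}

\begin{remark}\label{iso}
An isometry is determined by its value and differential at one point $z$. The isometries fixing $z$ are identified in this way with a closed subgroup of the orthogonal group of the tangent space \cite{Ko}.
\end{remark}

\section{The linear model}\label{lm}

Fix a three-dimensional real vector space $E$, its dual $F$, and a pseudo-Euclidean space $V$ of dimension $m\ge0$. Give $\T=E\oplus V\oplus F$ the inner product with
\[
\langle w,w\rangle=2f(x)+\langle v,v\rangle\quad\text{for } w=(x,v,f).
\]
Put $\Phi=F^\perp=V\oplus F$ and $Y=\T/F=E\oplus V=\Phi^*$. We denote the images of $w$ in $Y$ and $E$ by $y$ and $x$.

Let $G$ be the identity component of the group of linear isometries of $\T$ fixing $F$ pointwise. Its Lie algebra is $\Lambda^2\Phi$, acting by
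\[
(\phi\wedge\psi)w=\langle\phi,w\rangle\psi-\langle\psi,w\rangle\phi .
\]
For $a\in\Lambda^2\Phi$ the vector $aw\in\Phi$ depends only on $y$, and we also write it as $ay$. Then $a(y,y')=y'(ay)$ is a skew-symmetric form on $Y$. One has $G=\mathrm{SO}_0(V)\ltimes N$, where $N$ is the simply connected unipotent group with Lie algebra $F\wedge\Phi$.

For $x\ne0$ set
\[
X_x=\{(x,v,f):2f(x)+\langle v,v\rangle=0\},\qquad \X=\bigcup_{x\neq0}X_x .
\]
Each $X_x$ is diffeomorphic to $\R^{m+2}$, and its tangent space at $w$ is $\ker y\subseteq\Phi$. It is an orbit of $G$, so the isotropy groups of its points are connected.

We identify $Z=\Lambda^2F$ with a central subgroup of $G$ via $r\mapsto1+r$. The orbits of $Z$ in $X_x$ are the fibres of the surjection $y:X_x\to\{x\}\times V$. The kernel of this action is the line $Z_x=\Lambda^2(x^\perp)$, where $x^\perp\subseteq F$ is the annihilator of $x$. Since $\dim E=3$,
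\begin{equation}\label{zx}
\text{every element of $Z$ belongs to some $Z_x$.}
\end{equation}

Finally, $\mathrm{GL}(E)$ acts isometrically on $\T$, fixing $V$ pointwise, and normalizes $G$. The next lemma adapts arguments of Fried, Goldman and Hirsch \cite{FG,GH}.

\begin{lemma}\label{hull}
Let $C\subseteq \mathrm{GL}(E)$ be a closed subgroup of a circle of rotations, and let $\Gamma\subseteq C\ltimes G$ be virtually polycyclic of Hirsch length $m+2$. Then the unipotent radical $U$ of the Zariski closure of $\Gamma$ lies in $G$. It acts simply transitively on $X_x$ whenever $\Gamma$ acts freely, properly discontinuously and cocompactly on $CX_x$.
\end{lemma}

\begin{proof}
The connected group $U$ acts on $E$ by unipotent rotations, hence trivially. Thus $U\subseteq G$. After passing to finite index, we may assume that $\Gamma$ lies in the identity component $H$ of its Zariski closure. Write $H=T\ltimes U$, where $T$ is connected, Abelian and completely reducible.

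Choose a $T$-invariant complement $V'$ of $F$ in $\Phi$, and a $T$-invariant complement $E''$ of $F$ in $(V')^\perp$. For $e\in E''$ let $f_e\in F$ satisfy $\langle f_e,\cdot\rangle=\langle e,\cdot\rangle$ on $E''$. The vectors $e-f_e/2$ form a $T$-invariant null space $E'$ projecting isomorphically onto $E$.

Let $w\in E'$ lie over $x$. Then $w\in X_x$, and every element of $T$ fixing $x$ fixes $w$. Hence $Hw$ is a bundle with fibre $Uw$ over $Tx$, which is a circle or a point. It is closed by Remark~\ref{unip}, since $Hw=T_1Uw$ for a compact set $T_1\subseteq T$ with $T_1x=Tx$.

The closed set $TX_x\subseteq CX_x$ is also a bundle over $Tx$, with fibre $X_x$. Both fibres are contractible, so the inclusion $\Gamma\backslash Hw\to\Gamma\backslash TX_x$ is a homotopy equivalence of compact manifolds. By Remark~\ref{dim}, $\dim Uw=m+2$, and so $Uw=X_x$. Remark~\ref{poly} gives $\dim U\le m+2$. The isotropy groups, being connected, are therefore trivial.
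\end{proof}

\section{Simply transitive unipotent groups}

This section contains the main step. The determinant used in (a) is a familiar tool in affine geometry, cf.\ \cite{GH}; the point is assertion (b).

\begin{theorem}\label{pencil}
Let a connected unipotent subgroup $U\subseteq G$, with Lie algebra $\mathfrak u$, act simply transitively on some $X_x$. There is a nonzero homogeneous polynomial $P$ of degree $m+1$ on $E$ with the following properties.
\begin{enumerate}
\item[(a)] For $x\ne0$, the group $U$ is transitive on $X_x$ if and only if $P(x)\ne0$.
\item[(b)] $P$ is divisible by a complex linear form.
\item[(c)] Every linear automorphism of $\Phi$ preserving $F$ and $\mathfrak u\subseteq\Lambda^2\Phi$ multiplies $P$ by a constant.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the polynomial.} A volume form identifies $\Lambda^{m+2}\Phi$ with $Y$. For any $a_1,\dots,a_{m+2}\in\Lambda^2\Phi$, the vectors $a_iy$ lie in $\ker y$. Their exterior product is thus a polynomial map $Y\to Y$ which is everywhere proportional to $y$. Consequently
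\begin{equation}\label{det}
a_1y\wedge\dots\wedge a_{m+2}y=P(y)\,y
\end{equation}
for a homogeneous polynomial $P$ of degree $m+1$ on $Y$.

Take for the $a_i$ a basis of $\mathfrak u$. Then $P$ is $U$-invariant, because $U$ acts with determinant $1$ on both $\Phi$ and $\mathfrak u$. The $U$-orbit of $w\in X_x$ is open in $X_x$ exactly when $P(y)\ne0$, and it then equals $X_x$ by Remark~\ref{unip}. So $P\ne0$, and $P$ is constant on each set $\{x\}\times V$ with $x\ne0$. It is therefore a polynomial on $E$, and (a) and (c) follow.

\emph{Step 2: a rational map.} If $P(x)\ne0$, then $a\mapsto ay$ is an isomorphism $\mathfrak u\to\ker y$. For $r\in Z$ we may thus define $b_r(y)\in\mathfrak u$ by
\begin{equation}\label{br}
b_r(y)\,y=ry .
\end{equation}
By Cramer's rule and \eqref{det}, $Pb_r$ is a homogeneous polynomial map of degree $m+1$. As $Z$ is central, $b_r(\gamma y)=\mathrm{Ad}_\gamma b_r(y)$ for $\gamma\in U$. Hence all the values $b_r(y)$ span a nonzero ideal $\mathfrak j$ of $\mathfrak u$.

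Nilpotency gives $[\mathfrak u,\mathfrak j]\ne\mathfrak j$. Choose $\xi\in\mathfrak u^*$ vanishing on $[\mathfrak u,\mathfrak j]$ but not on $\mathfrak j$. Then $\xi(b_r(y))$ is $U$-invariant, and so it depends only on $r$ and $x$. The formula
\[
\theta(x)(r)=\xi(b_r(y))
\]
defines a nonzero rational map $\theta=R/P$ from $E$ to $Z^*=\Lambda^2E$, homogeneous of degree $0$, with $R$ polynomial.

\emph{Step 3: $\theta$ is constant along projective lines.} Let $P(x)\ne0$ and let $y$ lie over $x$. Since $a\mapsto ay$ is injective on $\mathfrak u$, there is $y'\in Y$, lying over some $x'\in E$, with $a(y,y')=\xi(a)$ for all $a\in\mathfrak u$. Put $y_t=y+ty'$. By skew-symmetry, $a(y_t,y')=\xi(a)$ for all real $t$. Whenever $P(x+tx')\ne0$, we may apply this to $a=b_r(y_t)$, and \eqref{br} yields
\[
\theta(x+tx')(r)=r(y_t,y')=r(y,y').
\]
In other words,
\begin{equation}\label{line}
\theta(x+tx')=x\wedge x' .
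\end{equation}
Let $O$ be the open dense set where $P\ne0$ and $R\ne0$. For $x\in O$, the bivector $\theta(x)$ determines a plane $\Pi_x\subseteq E$. By \eqref{line}, $x\in\Pi_x$, and $\theta$ is constant on the part of $\Pi_x$ where $P\ne0$.

\emph{Step 4: the lines form a pencil.} Divide $R$ by the greatest common divisor of its components, obtaining $R_0$. The zeros of $R_0$ form a finite subset $\{[p_1],\dots,[p_k]\}$ of the real projective plane. By continuity, $R_0$ maps $\Pi_x$ into $\R\theta(x)$. It therefore vanishes on the intersection of any two distinct planes of the family.

The planes $\Pi_x$ cover $O$, so they are not all equal, and any two of them have a line in common. Hence each contains one of the $p_i$. This means that the product of the polynomials $R\wedge p_i$, with values in $\Lambda^3E\cong\R$, vanishes on $O$. One of them vanishes identically, and so a fixed vector $p\ne0$ lies in every $\Pi_x$.

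By Step 3, $\theta$ is now invariant under translations along $p$. Thus $\theta=R_1/P_1$ in lowest terms, where $R_1$ and $P_1$ are homogeneous polynomials of the same degree on the plane $E/\R p$. This degree is positive, since $\theta$ is not constant. The identity $PR_1=P_1R$ shows that $P_1$ divides $P$. As a binary form, $P_1$ is a product of complex linear forms, which proves (b).
\end{proof}

\begin{remark}
The dimension of $E$ matters. If $E$, $V$ and $F$ are quaternionic lines, the quaternionic Heisenberg group in $\mathrm{Sp}(2,1)$ fixes $F$ pointwise and is simply transitive on $X_x$ for every $x\ne0$.
\end{remark}

\section{Assumptions and notation}\label{an}

In Sections \ref{an}--\ref{sp}, $(M,g)$ is a rank-two ECS manifold satisfying \eqref{C}. We write $M=\hM/\Gamma$, with $\hM$ simply connected, and set $m=n-4$ and $\sigma=\mathrm{Ric}/(n-2)$. We also treat $\sigma$ as an endomorphism.

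By \cite[Lemmas 2.1 and 2.2]{DR09}, the scalar curvature is zero, $\sigma$ takes values in $\D$, and $\Dp$ is the kernel of $W$. In particular, $\sigma$ annihilates $\Dp$. Since $\operatorname{div}W=0$, the tensor $\sigma$ satisfies the Codazzi equation. With the convention $R(u,u')=[\nabla_u,\nabla_{u'}]-\nabla_{[u,u']}$ for the curvature, we get
\begin{equation}\label{curv}
R(u,u')\zeta=g(u',\zeta)\sigma u-g(u,\zeta)\sigma u'\quad\text{for }\zeta\in\Dp .
\end{equation}

Consider the connection in $\R\oplus\Dp$ given by
\[
\nabla_u(\phi,\zeta)=(d_u\phi-g(\zeta,u),\ \nabla_u\zeta+\phi\,\sigma u).
\]
It is a restriction of the tractor connection \cite{BEG}, and its parallel subbundle $\R\oplus\D$ corresponds to a bundle used in \cite{DR07}. Its curvature sends $(\phi,\zeta)$ to
\[
\bigl(0,\ R(u,u')\zeta-g(u',\zeta)\sigma u+g(u,\zeta)\sigma u'
+\phi\,[(\nabla_u\sigma)u'-(\nabla_{u'}\sigma)u]\bigr),
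\]
which is zero by \eqref{curv} and the Codazzi equation. Hence the spaces
\[
\Phi=\{\phi\in C^\infty(\hM):\nabla\phi\in\Dp,\ \nabla d\phi=-\phi\sigma\},\qquad
F=\{\phi\in\Phi:\nabla\phi\in\D\}
\]
have dimensions $m+3$ and $3$. At each point $z$, the map $\phi\mapsto(\phi(z),\nabla\phi(z))$ identifies them with $\R\oplus\Dp_z$ and $\R\oplus\D_z$.

For $\phi,\psi\in\Phi$ the function $\langle\phi,\psi\rangle=g(\nabla\phi,\nabla\psi)$ is constant, and this form has nullspace $F$. We choose a complement $V$ of $F$ in $\Phi$ and set $E=F^*$, so that the notation of Section~\ref{lm} applies. Evaluation of functions defines a map $y=(x,v):\hM\to Y=E\oplus V$. The map $x$ is equivariant for a homomorphism $\rho:\Gamma\to\mathrm{GL}(E)$.

At each point, $(t,u)\mapsto tx+dx(u)$ is an isomorphism $\R\oplus T\hM/\Dp\to E$. So $x$ induces a submersion
\[
[x]:\hM\to S=(E\smallsetminus\{0\})/\R_+
\]
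into the $2$-sphere of rays, with vertical distribution $\Dp$.

\begin{lemma}\label{act}
The group $G$ acts isometrically on $\hM$, its orbits are the leaves of $\Dp$, and $y$ is equivariant. If $z\in\hM$ and $w\in\X$ have the same image in $Y$, they have the same isotropy algebra. The differentials at $z$ of the elements of $G$ fixing $z$ include the whole connected group with Lie algebra $\Lambda^2\Dp_z$.
\end{lemma}

\begin{proof}
Set $K_{\phi\wedge\psi}=\phi\nabla\psi-\psi\nabla\phi$, and extend this linearly to $\Lambda^2\Phi$. The covariant derivative
\begin{equation}\label{nk}
\nabla K_{\phi\wedge\psi}=d\phi\otimes\nabla\psi-d\psi\otimes\nabla\phi
\end{equation}
is skew-adjoint, so the $K_a$ are Killing fields. For $\chi\in\Phi$ we have $K_{\phi\wedge\psi}\chi=\langle\psi,\chi\rangle\phi-\langle\phi,\chi\rangle\psi$. A Killing field $K$ preserving $\Phi$ satisfies $[K,K_{\phi\wedge\psi}]=K_{K\phi\wedge\psi+\phi\wedge K\psi}$. The same two formulas hold for the fields $w\mapsto aw$ on $\T$, so both families have the same brackets.

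Along a leaf, each $\phi\in\Phi$ is an affine function and $\nabla\phi$ is parallel. Thus $K_a$ restricts to an affine vector field on each leaf, and is complete by \eqref{C}. By Palais's theorem \cite{Pa}, the universal covering group $\widetilde G$ acts on $\hM$, with $y$ equivariant. The fields $K_a$ span $\Dp$, so the orbits are the leaves. In particular, each leaf meets the submanifold $M_0=v^{-1}(0)$.

The kernel of $\widetilde G\to G$ lies in the connected subgroup with Lie algebra $\Lambda^2V$, which fixes $M_0$ pointwise. The kernel also preserves the gradients of the functions in $V$, and these span a complement of $TM_0$. By Remark~\ref{iso}, it acts trivially.

The function $ay(z)\in\Phi$ vanishes at $z$ and has gradient $K_a(z)$ there. Hence $K_a(z)=0$ if and only if $ay(z)=0$, which proves the claim about isotropy algebras. The last assertion follows from \eqref{nk} with $\phi(z)=\psi(z)=0$.
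\end{proof}

The resulting group of isometries does not depend on the choice of $V$, and is normalized by all isometries of $\hM$. For $z$ and $w$ as in the lemma, $\gamma w\mapsto\gamma z$ is a $G$-equivariant covering
\begin{equation}\label{cov}
X_{x(z)}\to Gz
\end{equation}
which commutes with $y$. So two points of a leaf with the same value of $y$ differ by an element of $Z$.

\begin{lemma}\label{rig}
The group $Z_{x(z)}$ acts faithfully on $\hM$, and realizes all isometries that fix $z$ and every function in $\Phi$.
\end{lemma}

\begin{proof}
The differential at $z$ of such an isometry fixes $\Dp_z$ pointwise. It therefore has the form $1+B$ with $B\in\Lambda^2\D_z$. By \eqref{nk}, each such $B$ comes from exactly one element of $Z_{x(z)}$. Now apply Remark~\ref{iso}.
\end{proof}

\section{The leaf space}\label{ls}

\begin{theorem}\label{bundle}
The leaf space $\Sigma=\hM/G$ is a surface diffeomorphic to $\R^2$ or $S^2$. The projection $\hM\to\Sigma$ is a bundle, and the maps \eqref{cov} are diffeomorphisms.
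\end{theorem}

\begin{proof}
A transverse disc on which $[x]$ is injective meets each leaf at most once. Such discs provide charts on $\Sigma$, and $[x]:\Sigma\to S$ is a local diffeomorphism.

\emph{Step 1: null vectors.} Let $u,u'\in T_z\hM\smallsetminus\Dp_z$ be null, with $b=u'-u\in\Dp_z$. Choose $e\in\D_z$ with $g(e,u)=1$. Then $\exp(e\wedge b)u=u'+ce$ for some real $c$. This vector is null and $g(e,u')=1$, so $c=0$. In view of Lemma~\ref{act}, $G$ is therefore transitive on the null vectors along a given leaf that have a given nonzero projection to $T\Sigma$.

\emph{Step 2: $\Sigma$ is Hausdorff.} Along a geodesic not tangent to $\Dp$, the vector $\ddot x$ is a multiple of $x$. So $x\wedge\dot x$ is a nonzero constant, and $[x]$ moves monotonically along a great circle.

Suppose that the leaves through $z$ and $z'$ cannot be separated. They have the same image $o\in S$. At $z$ and $z'$ choose null planes complementary to $\Dp$. Exponentiating, we obtain transverse discs $\Delta$ and $\Delta'$ which $[x]$ maps diffeomorphically onto one small round disc centred at $o$. Each radius of that disc lifts to a null geodesic in $\Delta$ and to one in $\Delta'$.

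Some leaf meets both $\Delta$ and $\Delta'$. If it lies over $o$, it contains $z$ and $z'$. Otherwise, consider the two radial geodesics running from this leaf to $z$ and $z'$. By Step 1, after rescaling a parameter, some $\gamma\in G$ carries the initial velocity of the first to that of the second. Each geodesic ends when $[x]$ first reaches $o$. Hence $\gamma z=z'$, and the two leaves coincide.

\emph{Step 3: local triviality.} Let $Z_0\subseteq Z$ consist of the elements acting trivially on $\hM$. Two points of $X_x$ with the same image under \eqref{cov} differ by an element of $Z$ fixing that image. By Lemma~\ref{rig}, this element lies in $Z_0+Z_x$, and
\begin{equation}\label{z0}
Z_0\cap Z_x=\{0\}\quad\text{for all }x\in x(\hM).
\end{equation}
Thus each leaf is $X_x/Z_0$, and $Z_0$ embeds in $Z/Z_x$ as a discrete subgroup. It follows that $Z_0$ lies in a plane $Z'\subseteq Z$ complementary to a given $Z_x$.

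Let $\Delta\subseteq M_0$ be a local section of $\hM\to\Sigma$. The maps \eqref{cov}, with $w=x(z)\in E\subseteq\T$, combine into a local diffeomorphism
\begin{equation}\label{psi}
\bigcup_{z\in\Delta}X_{x(z)}\to G\Delta,\qquad \gamma\,x(z)\mapsto\gamma z .
\end{equation}
For small $\Delta$, its domain is a principal $Z'$-bundle over $\Delta\times V$. Hence $G\Delta\cong\Delta\times V\times(Z'/Z_0)$, and $\hM\to\Sigma$ is a bundle with connected fibres.

So $\Sigma$ is simply connected. If it is a plane, the bundle is trivial, and simple connectivity of $\hM$ gives $Z_0=0$. If it is a sphere, then $[x]:\Sigma\to S$ is a diffeomorphism, and $Z_0=0$ by \eqref{zx} and \eqref{z0}.
\end{proof}

In particular, $G$ acts faithfully: an element acting trivially fixes $\Phi$ pointwise, and hence lies in $Z_0$. The fundamental group of a leaf in $M$ is the stabilizer in $\Gamma$ of a point of $\Sigma$.

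\section{The spherical case}\label{sp}

\begin{lemma}\label{lin}
Suppose that $M$ is compact and $\Sigma$ is a sphere. After passing to a finite-index subgroup of $\Gamma$, one can identify $\hM$ with $\X/\R_+$ and $\Gamma$ with a subgroup of $C\ltimes G$, where $C$ is a closed group of rotations about an axis $\R x_0\subseteq E$. The quotient $X_{x_0}/\Gamma$ is a compact leaf.
\end{lemma}

\begin{proof}
The group $\rho(\Gamma)$ preserves the compact set $x(\Sigma)$, which meets each ray once. So it preserves a Euclidean inner product on $E$.

Suppose that its closure contains $\mathrm{SO}(3)$. Then $\sum x_i^2=1$ for some basis $x_1,x_2,x_3$ of $F$. Differentiating three times gives successively $\sum x_i\,dx_i=0$, $\sigma=\sum dx_i\otimes dx_i$ and $\nabla\sigma=0$. This makes $g$ locally symmetric, which is excluded.

We may therefore assume that $\rho(\Gamma)$ consists of rotations fixing some $x_0=x(z)$. We may also assume that $\Gamma$ acts on $\Phi/F$ through $\mathrm{SO}_0(V)$. The leaf $Gz$ is then closed and $\Gamma$-invariant, so its quotient is compact.

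The rotations about $\R x_0$ act on $\D_z\cong x_0^\perp$. Choose a null plane $\Pi\cong\D_z^*$ complementary to $\Dp_z$. Let the rotations act dually on $\Pi$ and trivially on $(\D_z\oplus\Pi)^\perp$. This defines a circle of linear isometries of $T_z\hM$. Let $C$ be the group of isometries of $\hM$ which fix $z$ and have differential in that circle. By Remark~\ref{iso}, $C$ is compact and acts faithfully on $E$ by rotations.

Given $\gamma\in\Gamma$, compose it with an element of $G$ so that it fixes $z$. Its differential then differs from an element of our circle by a linear isometry which fixes $\D_z$ pointwise and acts on $\Dp_z/\D_z$ through $\mathrm{SO}_0(V)$. Such isometries form the connected group with Lie algebra $\Lambda^2\Dp_z$. Lemma~\ref{act} now gives $\Gamma\subseteq C\ltimes G$.

The compact group $C$ acts trivially on $\Phi/F$, so we may choose $V$ to be fixed by $C$ pointwise. Then $M_0\to\Sigma$ is a bundle of affine planes, namely of $Z$-orbits, on which $C$ acts affinely. Averaging a global section yields a $C$-invariant one, $\Delta$. For this $\Delta$, the map \eqref{psi} is a $(C\ltimes G)$-equivariant diffeomorphism onto $\hM$, and its domain is naturally identified with $\X/\R_+$.
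\end{proof}

The next argument is modelled on the obstruction to compact quotients of reductive homogeneous spaces found by Kassel, Morita and Tholozan \cite{KMT}.

\begin{lemma}\label{sw}
If $M$ is compact and $\Sigma$ is a sphere, then $n\equiv1\pmod4$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lin} and write $X=X_{x_0}$. The group $\Gamma$ is torsion-free, as it acts freely on the contractible manifold $X$. It commutes with $w\mapsto-w$. So it acts freely, properly discontinuously and cocompactly on $Q=\X/(\R\smallsetminus\{0\})$.

The manifold $Q$ is a bundle with contractible fibres over the projective plane $\mathbb PE$, and $E\subseteq\T$ provides a section $\mathbb PE\subseteq Q$. Both projections in
\[
Q/\Gamma\longleftarrow(Q\times X)/\Gamma\longrightarrow(\mathbb PE\times X)/\Gamma
\]
are homotopy equivalences onto compact manifolds. By Wu's theorem on the homotopy invariance of Stiefel--Whitney classes, the classes of these two manifolds have equal pullbacks. Restricting to $\mathbb PE\times\{\text{point}\}$, we see that the normal bundle $\nu$ of $\mathbb PE$ in $Q$ has total class $1$.

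The fibre of $\nu$ at $\R x$ is $\mathrm{Hom}(\R x,V\oplus x^\perp)$. Since $F/x^\perp=(\R x)^*$, the sum of $\nu$ and a trivial line bundle is isomorphic to $m+3=n-1$ copies of the tautological line bundle. Thus $(1+\alpha)^{n-1}=1$ in $\mathbb Z_2[\alpha]/(\alpha^3)$, which means that $4$ divides $n-1$.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}\label{pf}

\begin{proof}[Proof of Theorem~\ref{A}]
In rank one, \cite[Theorem B]{DT} gives $\hM\cong\R\times L$ for a simply connected leaf $L$. This leaf is flat and complete, and so $\hM\cong\R^n$.

In rank two, Theorem~\ref{bundle} gives $\hM\cong\R^n$ unless $\Sigma$ is a sphere. Suppose that it is. Case (i) is then excluded by Lemma~\ref{sw}.

In case (ii), take $\Gamma$ as in Lemma~\ref{lin}. It is the fundamental group of $X_{x_0}/\Gamma$, which finitely covers a compact leaf of $M$. By Remark~\ref{poly}, it is virtually polycyclic of Hirsch length $m+2$. Each set $CX_x$ embeds in $\hM=\X/\R_+$ as a closed invariant subset, so $\Gamma$ acts on it freely, properly discontinuously and cocompactly.

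Lemma~\ref{hull} yields a unipotent group which is simply transitive on $X_x$ for all $x\ne0$. By Theorem~\ref{pencil}(a), its polynomial $P$ has no zeros in $E\smallsetminus\{0\}$. This contradicts Theorem~\ref{pencil}(b), because a real-linear map $E\to\mathbb C$ has a nontrivial kernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\Lambda$ be the kernel of the action of $\Gamma$ on $\Sigma$. An element of $\Gamma$ acting trivially on a nonempty open subset of $\Sigma$ fixes $F$ pointwise. It then preserves the local diffeomorphism $[x]:\Sigma\to S$ and has a fixed point, so it lies in $\Lambda$.

Finiteness of the leaf holonomy thus implies that $\Lambda$ has finite index in the fundamental group of the given compact leaf. Hence $\Lambda$ is virtually solvable and acts cocompactly on one leaf of $\hM$. All leaves of $\hM$ are diffeomorphic to $\R^{m+2}$, so by Remark~\ref{dim} it acts cocompactly on each of them.

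Suppose that $\gamma\in\Lambda$ acts on $\Phi/F$ through $\mathrm{SO}_0(V)$. Composing with an element of $G$, we can make it fix $\Phi$ pointwise. Composing further with an element of $Z$, we can make it fix a point. By Lemma~\ref{rig}, $\gamma\in G$. So $\Lambda\cap G$ has finite index in $\Lambda$, and it is normal in $\Gamma$.

Apply Remark~\ref{poly} and Lemma~\ref{hull}, with $C$ trivial, to $\Lambda\cap G$. We obtain a unipotent group $U$ which is simply transitive on every leaf. Its polynomial $P$ has no zeros on $x(\Sigma)$.

By Witt's theorem, the action of any $\gamma\in\Gamma$ on $\Phi$ extends to a linear isometry of $\T$. This isometry induces the same automorphism of $G$ as $\gamma$ does. It normalizes $\Lambda\cap G$, and hence $U$. By Theorem~\ref{pencil}(b),(c), $P$ has a complex linear factor $\ell$ which a finite-index subgroup of $\Gamma$ preserves up to constant multiples. Since $\ell$ has no zeros on $x(\Sigma)$, the surface $\Sigma$ is not a sphere.

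The submersion $\hM/\Lambda\to\Sigma$ has compact connected fibres and is therefore proper. Consequently $\Gamma/\Lambda$ acts effectively, properly discontinuously and cocompactly on the plane $\Sigma$. Such a group has a finite-index subgroup acting freely \cite[\S2]{Sc}. After passing to a finite covering, we may thus assume that the leaves fibre $M$ over a closed orientable surface $\Sigma_1$, and that $\Gamma$ preserves $\ell$ up to constant multiples.

If $\ell$ is a multiple of a real form $f$, then $x/f(x)$ is a local diffeomorphism of $\Sigma$ into the affine plane $f=1$. It is equivariant for an affine action of $\Gamma$. Thus $\Sigma_1$ has a flat affine structure, and is a torus by Benz\'ecri's theorem \cite{Be}.

Otherwise, $\arg\ell$ is a submersion on the part of $S$ where $\ell\ne0$. The pullback of $d\arg\ell$ to $\Sigma$ is $\Gamma$-invariant and has no zeros, so $\Sigma_1$ is again a torus. In both cases $\Gamma$ is virtually polycyclic, since $\Lambda$ is.
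\end{proof}

\section{Further consequences}\label{fc}

Auslander's conjecture is known in dimensions at most $6$ \cite{AMS}. It is also known when all simple subgroups of the Zariski closure of the linear holonomy group have real rank at most one. The latter result is due to Soifer and Tomanov; see \cite{AMS,To}.

\begin{corollary}
Let a compact ECS manifold of signature $(p,q)$ satisfy \eqref{C}. If $p+q\le8$ or $\min(p,q)\le3$, then it is covered by $\R^{p+q}$, and Theorem~\ref{B} applies to it without the solvability hypothesis.
\end{corollary}

\begin{proof}
In rank one, the proof of Theorem~\ref{A} used only \eqref{C}. In rank two, the leaves have dimension $p+q-2$. Their linear holonomy preserves $\D$ and a metric of signature $(p-2,q-2)$ in $\Dp/\D$. A simple subgroup of its Zariski closure therefore embeds locally in $\mathrm{SL}(2,\R)$ or $\mathrm O(p-2,q-2)$. So one of the two results just quoted applies to every compact leaf.
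\end{proof}

The next statement is an analogue of Bieberbach's theorem.

\begin{corollary}
A compact, geodesically complete ECS manifold with a virtually solvable fundamental group is aspherical. It has a finite covering homotopy equivalent to a solvmanifold.
\end{corollary}

\begin{proof}
The leaves in $\hM$ are simply connected, so the fundamental groups of the leaves in $M$ embed in $\pi_1M$. Theorem~\ref{A}(ii) gives asphericity. Solvable Poincar\'e duality groups are polycyclic \cite{Bi}, and a polycyclic group is virtually a lattice in a simply connected solvable Lie group \cite[Chapter IV]{Ra}.
\end{proof}

Finally, for bundles, completeness can be replaced by a purely topological assumption. The conclusion contrasts with the noncompact examples of \cite{DR07}.

\begin{corollary}
Suppose that the leaves of $\Dp$ in a compact rank-two ECS manifold are the fibres of a bundle over a closed surface. If the fibre is aspherical, with a virtually polycyclic fundamental group, then the surface is a torus or a Klein bottle.
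\end{corollary}

\begin{proof}
The connection in $\D$ has a parallel area density, given by $W$, and the one in $\Dp/\D$ is metric. So each leaf has a parallel volume density. Its affine holonomy group is virtually polycyclic, of Hirsch length at most the dimension of the leaf. By a theorem of Goldman and Hirsch \cite{GH}, a compact flat affine manifold with these two properties is complete. Thus \eqref{C} holds, and Theorem~\ref{B} shows that a torus covers the base.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AMS} H. Abels, G. A. Margulis and G. A. Soifer, \emph{The Auslander conjecture for dimension less than 7}, arXiv:2011.12788.
\bibitem{Au} L. Auslander, \emph{The structure of complete locally affine manifolds}, Topology 3 (1964), suppl. 1, 131--139.
\bibitem{BEG} T. N. Bailey, M. G. Eastwood and A. R. Gover, \emph{Thomas's structure bundle for conformal, projective and related structures}, Rocky Mountain J. Math. 24 (1994), 1191--1217.
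\bibitem{Be} J.-P. Benz\'ecri, \emph{Sur les vari\'et\'es localement affines et localement projectives}, Bull. Soc. Math. France 88 (1960), 229--332.
\bibitem{Bi} R. Bieri, \emph{Gruppen mit Poincar\'e-Dualit\"at}, Comment. Math. Helv. 47 (1972), 373--396.
\bibitem{DR07} A. Derdzinski and W. Roter, \emph{Projectively flat surfaces, null parallel distributions, and conformally symmetric manifolds}, Tohoku Math. J. 59 (2007), 565--602.
\bibitem{DR09} A. Derdzinski and W. Roter, \emph{The local structure of conformally symmetric manifolds}, Bull. Belg. Math. Soc. 16 (2009), 117--128.
\bibitem{DR10} A. Derdzinski and W. Roter, \emph{Compact pseudo-Riemannian manifolds with parallel Weyl tensor}, Ann. Global Anal. Geom. 37 (2010), 73--90.
\bibitem{DT} A. Derdzinski and I. Terek, \emph{The topology of compact rank-one ECS manifolds}, Proc. Edinb. Math. Soc. 66 (2023), 789--809.
\bibitem{DTm} A. Derdzinski and I. Terek, \emph{The metric structure of compact rank-one ECS manifolds}, arXiv:2304.10388.
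\bibitem{DTn} A. Derdzinski and I. Terek, \emph{New examples of compact Weyl-parallel manifolds}, Monatsh. Math. 203 (2024), 859--871.
\bibitem{DTh} A. Derdzinski and I. Terek, \emph{Compact locally homogeneous manifolds with parallel Weyl tensor}, Adv. Geom. 24 (2024), 493--503.
\bibitem{DTc} A. Derdzinski and I. Terek, \emph{Corrections of minor misstatements in several papers on ECS manifolds}, arXiv:2404.09766.
\bibitem{DTr} A. Derdzinski and I. Terek, \emph{Ricci-recurrent ECS manifolds}, arXiv:2612.11391.
\bibitem{FG} D. Fried and W. M. Goldman, \emph{Three-dimensional affine crystallographic groups}, Adv. Math. 47 (1983), 1--49.
\bibitem{GH} W. M. Goldman and M. W. Hirsch, \emph{Affine manifolds and orbits of algebraic groups}, Trans. Amer. Math. Soc. 295 (1986), 175--198.
\bibitem{KMT} F. Kassel, Y. Morita and N. Tholozan, \emph{Compact quotients of homogeneous spaces and homotopy theory of sphere bundles}, preprint.
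\bibitem{Ko} S. Kobayashi, \emph{Transformation Groups in Differential Geometry}, Springer, 1972.
\bibitem{Ol} Z. Olszak, \emph{On conformally recurrent manifolds, I: Special distributions}, Zesz. Nauk. Politech. \'Sl., Mat.-Fiz. 68 (1993), 213--225.
\bibitem{Pa} R. S. Palais, \emph{A global formulation of the Lie theory of transformation groups}, Mem. Amer. Math. Soc. 22 (1957).
\bibitem{Ra} M. S. Raghunathan, \emph{Discrete Subgroups of Lie Groups}, Springer, 1972.
\bibitem{Ro} W. Roter, \emph{On conformally symmetric Ricci-recurrent spaces}, Colloq. Math. 31 (1974), 87--96.
\bibitem{Sc} P. Scott, \emph{The geometries of 3-manifolds}, Bull. London Math. Soc. 15 (1983), 401--487.
\bibitem{To} G. Tomanov, \emph{Properly discontinuous group actions on affine homogeneous spaces}, arXiv:1507.08179.
\end{thebibliography}
\end{document}
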